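\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\newcommand{\parr}{\mathbin{\bindnasrepma}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\name}[1]{\ulcorner #1\urcorner}

\title{Free Chu Spaces and Full Completeness\\ for Multiplicative Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Chu spaces are fully complete for unit-free multiplicative linear logic. Over any alphabet with at least two letters, every family of points of a formula that is preserved by binary Chu relations is the denotation of exactly one proof net. For two letters this was announced by Devarajan, Hughes, Plotkin and Pratt in 1999. They recently reported a gap in the argument, proved the statement modulo an observational equivalence, and left the original form open. Our theorem needs no quotient, not even the identification of points with equal rows. The proof constructs free Chu spaces, over which every point of every formula is a proof net with constants. It then shows that each tuple of Chu spaces is a subquotient of a free one, at all formulas simultaneously.
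\end{abstract}

\section{Introduction}

A model of a logic normally has many more elements than the logic has proofs. The usual remedy is to require that an element be uniform in the interpretation of the variables, for instance that it respect logical relations~\cite{plotkin}. If the uniform elements are exactly the denotations of proofs, the model is called \emph{fully complete}~\cite{aj}. For multiplicative linear logic (MLL), with or without the mix rule, such theorems are known for games, totality spaces and coherence spaces, among other models~\cite{aj,loader,tan}.

This paper proves such a theorem for Chu spaces and MLL without mix or units. A \emph{logical element} of a formula $F$ chooses a point of $F$ for every assignment of Chu spaces to the variables, in a way that all binary Chu relations preserve. Our main results are:
\begin{enumerate}[(1)]
\item there are \emph{free} assignments, over which the points of each formula are exactly the normal proof nets with constants (Theorem~\ref{rigid});
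\item every assignment is the image of a free one under a Chu relation that is a partial surjection at every formula (Theorem~\ref{cover});
\item every logical element is the denotation of a unique proof net (Theorem~\ref{main}).
\end{enumerate}
They hold over every alphabet with at least two letters. In (3) the variables may range over arbitrary, extensional or biextensional spaces. As a consequence, a logical element is determined by its value at a single finite Chu space.

Our starting point is the work of Droste and Zhang~\cite{dz}. With a constructive model of linear logic in view, they generated Chu spaces from finite ones by colimits and found a universal homogeneous space among the results. They also observed that their category lacks linear function spaces and a satisfactory negation. Free assignments are likewise generated from finite data. They are universal for subquotients instead of subspaces, and this universality is compatible with all multiplicative connectives. That is what lets us determine the logic which Chu spaces model.

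The question has a long history. Chu spaces arise from the construction of Barr and Chu~\cite{barr79,barr91}, and were developed as a semantics of linear logic by Lafont and Streicher~\cite{ls} and by Pratt~\cite{pratt}. Dinaturality is too weak a uniformity condition for them~\cite{pratt}. Devarajan, Hughes, Plotkin and Pratt therefore used logical relations, and announced full completeness over two letters in~\cite{dhpp99}. In the extended version~\cite{dhpp26} they explain that the last step of that argument relies on an unproved cancellation property. They establish full completeness, up to equality of rows, for pars of tensors of literals. For general formulas they establish it after identifying logical elements that agree on coherence spaces. Whether this identification can be dropped is their Open Problem~10.10, which they show to be equivalent to the claim of 1999. Result (3) answers it positively. Its proof is independent of their results and of the theorem of Tan~\cite{tan} on which those rest.

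The difficulty lies at higher types. There a point is a functional, defined on \emph{all} Chu morphisms of some lower type. If we enlarge the spaces in order to test the functional, new morphisms appear, and it may have no extension to them. We therefore build spaces whose morphisms are known in advance. Two obstacles have to be overcome. (a)~A point of a Chu tensor product is a pair, whereas a proof net with constants need not split at a tensor. We adjoin constants for the missing components and prove that nets can still be recovered from their interactions. (b)~The matrix has to record these interactions with only two letters. We define it by a transfinite diagonalization, in the tradition of the rigid linear orders of Dushnik and Miller~\cite{dm}. Comparing models through a logical relation that is a partial surjection is an idea of Friedman~\cite{friedman}.

Section~\ref{basics} fixes the definitions. Section~\ref{nets} develops proof nets with constants and deals with (a). Section~\ref{free} deals with (b) and produces the free assignments. Section~\ref{covers} relates them to arbitrary assignments, and Section~\ref{fc} deduces full completeness.

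\section{Chu spaces and logical elements}\label{basics}

We work in ZFC and fix a set $\Sigma$ containing two distinct letters $0$ and $1$. A \emph{Chu space} $(A,r,X)$ has a set $A$ of points, a set $X$ of states and a matrix $r:A\times X\to\Sigma$. It is \emph{extensional} if its columns are pairwise distinct, and \emph{biextensional} if its rows are as well. As in~\cite{dz}, we write $\mathbf C$, $\mathbf E$ and $\mathbf B$ for the arbitrary, the extensional and the biextensional spaces.

Fix variables $P_1,\dots,P_n$. \emph{Formulas} are built from the literals $P_i$ and $P_i^\perp$ by $\otimes$ and $\parr$. Negation is the involution with $(F\otimes G)^\perp=F^\perp\parr G^\perp$.

\begin{defn}\label{interp}
An \emph{assignment} $\A$ is a tuple of Chu spaces $(A_i,r_i,X_i)_{i\le n}$. It determines sets $\A(F)$ and pairings $\A(F)\times\A(F^\perp)\to\Sigma$, written $\pair ax=\pair xa$, as follows. We put $\A(P_i)=A_i$ and $\A(P_i^\perp)=X_i$, paired by $r_i$, and $\A(F\otimes G)=\A(F)\times\A(G)$. An element $h$ of $\A(F\parr G)$ is a pair of functions
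\[
h^+:\A(F^\perp)\to\A(G),\qquad h^-:\A(G^\perp)\to\A(F)
\]
satisfying the adjointness condition $\pair{h^+(x)}y=\pair{h^-(y)}x$. This common value is $\pair h{(x,y)}$.
\end{defn}

Thus $F$ denotes the Chu space with points $\A(F)$ and states $\A(F^\perp)$. These are the usual operations of $\mathbf C$; repeated rows or columns are never identified. The next definition follows~\cite{dhpp99}.

\begin{defn}
A family of relations $R_F\subseteq\A(F)\times\B(F)$, one for each formula, is \emph{lifted} if
\begin{itemize}
\item $(a,b)\,R_{F\otimes G}\,(a',b')$ iff $a\,R_F\,a'$ and $b\,R_G\,b'$;
\item $h\,R_{F\parr G}\,k$ iff $x\,R_{F^\perp}\,x'$ always implies $h^+(x)\,R_G\,k^+(x')$, and $y\,R_{G^\perp}\,y'$ always implies $h^-(y)\,R_F\,k^-(y')$.
\end{itemize}
Such a family is determined by its members at literals. It is a \emph{Chu relation} if, for each literal $L$, the conditions $a\,R_L\,a'$ and $x\,R_{L^\perp}\,x'$ imply $\pair ax=\pair{a'}{x'}$.

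Let $\mathbf K$ be $\mathbf C$, $\mathbf E$ or $\mathbf B$. A \emph{logical element} of $F$ over $\mathbf K$ is a family of points $\eta_\A\in\A(F)$, indexed by the assignments of spaces from $\mathbf K$, such that $\eta_\A\,R_F\,\eta_\B$ for every Chu relation $R$ between $\A$ and $\B$.
\end{defn}

A logical transformation from $F$ to $G$ is the same thing as a logical element of $F^\perp\parr G$.

By a \emph{net} we mean a cut-free proof net with atomic axioms. It consists of finitely many formula trees, its \emph{conclusions}, and a perfect matching of their leaves by \emph{links} between dual literals. Nets are generated by three rules. A single link is a net. Two conclusions of a net may be joined by $\parr$. Two conclusions of disjoint nets may be joined by $\otimes$. The graph formed by all tree edges and links of a net is connected. We use the following standard facts~\cite{girard,dr,bcst,barr91}.

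\begin{enumerate}[(N1)]
\item Deleting the root of a conclusion $F\parr G$ leaves a net. If deleting the root of a conclusion $F\otimes G$ disconnects the graph, then the two components are nets.

\item Nets with conclusions $\Gamma,F$ and $F^\perp,\Delta$ can be \emph{cut}: following the paths of links through the leaves of $F$ gives a net with conclusions $\Gamma,\Delta$. Cut is associative, commutes with rules applied to other conclusions, and has the identity nets on $F^\perp,F$ as units. Cutting $F\parr G$ against a net formed by the $\otimes$-rule on $F^\perp$ and $G^\perp$ amounts to two cuts, on $F$ and on $G$.

\item Fix an assignment $\A$. An \emph{input} at a conclusion $F$ is an element of $\A(F^\perp)$. Given inputs at all other conclusions, a net has an \emph{output} in $\A(F)$ at $F$. A link copies its input, and the $\parr$-rule curries. The $\otimes$-rule outputs the pair of the outputs of its premises; given an input $h$ at the new conclusion, it passes the output of either premise through $h^\pm$ to the other. Outputs depend only on the net. Identity nets copy their inputs, and a cut feeds the output of either net to the other. Given inputs at all conclusions, the pairing of input and output is the same at every conclusion. We call it the \emph{value} of the net.
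\end{enumerate}

Fact (N3) is the interpretation of nets in the $*$-autonomous category $\mathbf C$. Its statements about outputs also hold if in Definition~\ref{interp} we use posets and monotone maps and drop the pairing, since this is the Chu construction on posets with a one-point dualizing object. Induction on the three rules gives the basic lemma of logical relations.

\begin{enumerate}
\item[(N4)] For a lifted family between two interpretations of either kind, a net sends related inputs to related outputs.
\end{enumerate}

A \emph{net of} $F$ is a net $\pi$ whose only conclusion is $F$. Its output is written $\sem\pi_\A$, and by (N4) the family $\sem\pi$ is a logical element. Distinct nets have distinct denotations~\cite[Theorem~11.1]{dhpp26}. We include a short proof of a finite form of this fact. Let $\mathsf F_m$ be the biextensional space whose points and states are $0,\dots,m$, with $r(i,j)=1$ if $i=j\neq0$ and $r(i,j)=0$ otherwise.

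\begin{prop}\label{faithful}
Let $F$ have $2m$ leaves, and let $\A$ assign $\mathsf F_m$ to every variable. Then distinct nets of $F$ denote points of $\A(F)$ with distinct rows.
\end{prop}

\begin{proof}
Every formula $G$ has a point $0_G$ with zero row: take $0$ at literals, a pair of such points at $\otimes$, and two constant maps at $\parr$. Given a numbering of the leaves of $G$ by elements of $\{1,\dots,m\}$, define $e_G\in\A(G)$ as follows. At a literal it is the number, and $e_{G\otimes H}=(e_G,e_H)$. Let $e_{G\parr H}^+(x)$ be $e_H$ if $\pair{e_G}x=1$ and $0_H$ otherwise, and define $e_{G\parr H}^-$ symmetrically. Then $\pair{e_{G\parr H}}{(x,y)}=\pair{e_G}x\cdot\pair{e_H}y$.

Number the leaves of a net, and use the input $e_{G^\perp}$ at each conclusion $G$. The value is $1$ iff every link joins equal numbers. Indeed, this holds for a link, the $\parr$-rule keeps the value, and the $\otimes$-rule multiplies values. If we give the $m$ links of $\pi$ distinct numbers, then $\pi$ is the only net of $F$ with value $1$.
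\end{proof}

\section{Labelled nets}\label{nets}

In this section we build a syntactic model in which tensor products are cartesian products, as they are for the points of Chu spaces. Its pairing takes values in a large set $\Omega$.

Call a formula \emph{prime} if it is a literal or a par. Every formula $G$ is in a unique way a bracketed tensor of primes $G_1,\dots,G_k$ with $k\ge1$, its \emph{factors}.

Suppose that a set of \emph{symbols} is given, each with a prime formula as its type. A \emph{labelled net} is a net in which some conclusions are labelled by symbols, where a symbol of type $C$ may label only conclusions $C^\perp$. A symbol may be used more than once. The unlabelled conclusions are the \emph{ports}. Labelled nets are taken up to isomorphisms that respect labels and ports. A \emph{term} of type $F$ is a labelled net with the single port $F$, and a \emph{closed net} has no port.

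We use the following notation.
\begin{itemize}
\item If $M$ has a distinguished port $G^\perp$ and $t$ is a term of type $G$, their cut is $M[t]$. For terms $s,x$ of dual types, the cut is a closed net, written $s\mid x$.
\item The $\otimes$-rule applied to the ports of terms $s,t$ gives the term $(s,t)$.
\item Let $h$ be a term of type $F\parr G$. Deleting the root of its port and cutting with a term $x$ of type $F^\perp$ gives a term $h^+\{x\}$ of type $G$. Cutting instead with $y$ of type $G^\perp$ gives $h^-\{y\}$ of type $F$.
\item A \emph{tuple of type} $G$ is a list of symbols whose types are the factors of $G$. We regard it as a term: in the identity net on $G^\perp,G$, delete the pars joining the $G_i^\perp$ and label these conclusions. Cutting a port $G^\perp$ against a tuple simply deletes those pars and attaches the labels. In particular, every symbol is a term.
\end{itemize}

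A \emph{branch} of a labelled net consists of a labelled conclusion $F^\perp\otimes G^\perp$ whose root disconnects the graph, together with one of the two components, which must contain no port. By (N1) that component is a term $x$ of type $F^\perp$ or $G^\perp$. If $c$ is the label, then by (N2) the whole net has the form $M[c^+\{x\}]$ or $M[c^-\{x\}]$, respectively. Conversely, every net of this form has a branch. A term is \emph{normal} if it has no branch. Symbols are normal, and $(s,t)$ is normal iff $s$ and $t$ are. Hence tuples are normal.

\begin{const}\label{terms}
Let $I$ be a set of \emph{primitive} symbols, with infinitely many of each prime type. We close $I$ under the following operation. For each symbol $c$ of type $F\parr G$ and each normal term $x$ of type $F^\perp$, adjoin a tuple $\bd(c,+,x)$ of type $G$. Its $i$-th member is the new formal symbol $(c,+,x,i)$. Likewise adjoin a tuple $\bd(c,-,x)$ of type $F$ for each normal term $x$ of type $G^\perp$.

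These tuples are called \emph{blocks}, and their members are \emph{derived} symbols. The \emph{parents} of $\bd(c,\pm,x)$ are $c$ and the labels of $x$, counted with multiplicity. A primitive $c$ has \emph{rank} $0$ and \emph{support} $\{c\}$. A member of a block has rank one more than the largest rank of a parent, and its support is the union of the supports of the parents. The support of a labelled net is the union of the supports of its labels.

A \emph{reduction} is a step
\[
M[c^\pm\{x\}]\;\longrightarrow\;M[\bd(c,\pm,x)]\qquad(x\text{ normal}).
\]
Let $T(F)$ be the set of normal terms of type $F$. Let $\Omega$ be the set of closed nets modulo the equivalence generated by reduction, and write $[N]$ for the class of $N$.
\end{const}

Supports are finite, and the terms of type $F$ with empty support are exactly the nets of $F$. A reduction preserves ports and support and decreases the number of leaves. By (N2), it remains a reduction after a cut on a port. In particular, each class in $\Omega$ has a support.

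\begin{prop}\label{normal}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Every term reduces to a unique normal term.
\item For a literal $L$, the set $T(L)$ consists of the symbols of type $L$.
\item The map $T(F)\times T(G)\to T(F\otimes G)$ given by the $\otimes$-rule is bijective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $x$ is the term of a branch of $t$, then each branch of $x$ is a branch of $t$. So a branch with the fewest leaves has a normal term, and the irreducible terms are exactly the normal ones. Since reduction terminates, it suffices to show that two different reductions of a term $t$ commute.

Let their branches have roots $p,p'$, labels $c,c'$ and normal terms $x,x'$. We have $p\ne p'$, since one side of $p$ contains the port of $t$. Suppose that $p'$ lies in $x$. The part of $t$ outside $x$ is connected, contains the port of $t$, and is adjacent to the port of $x$. Hence $x'$ meets neither this part nor the port of $x$. It is thus a branch of $x$, contrary to normality. So $p'\notin x$, and likewise $p\notin x'$. The connected set $x\cup\{p\}$ misses $p'$ and is not contained in $x'$, so it is disjoint from $x'$. Therefore $t$ has the form $M[c^\pm\{x\}][c'^\pm\{x'\}]$, where $M$ has two distinguished ports, and the reductions commute.

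(2) and (3). No labelled conclusion is a par. So a normal term of literal or tensor type is a single link, or is obtained by the $\otimes$-rule. That rule cannot have produced a labelled conclusion, since the premise without the port would give a branch. Hence a normal term of literal type is a single link, and one of tensor type is a pair. The members of a pair are recovered by deleting the root of its port.
\end{proof}

For normal $h,x,y$, let $h^+(x)$ and $h^-(y)$ be the normal forms of $h^+\{x\}$ and $h^-\{y\}$. By (N2), the closed net $h\mid(x,y)$ reduces to $h^+(x)\mid y$ and also to $h^-(y)\mid x$. Thus
\begin{equation}\label{adj}
[h\mid(x,y)]=[h^+(x)\mid y]=[h^-(y)\mid x].
\end{equation}

\begin{ex}
Let $c$, $x$ and $y$ be primitives of types $P^\perp\parr(P\otimes P)$, $P$ and $P^\perp\parr P^\perp$. The term $c^+\{x\}$ has tensor type but is not a pair. It reduces to the pair $(d_1,d_2)=\bd(c,+,x)$. The closed net $c\mid(x,y)$ reduces both to $(d_1,d_2)\mid y$ and to $\bd(c,-,y)\mid x$, and these have no common reduct. Each of $d_1$ and $d_2$ depends on $x$, but only the two together constitute one use of $x$.
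\end{ex}

So normal forms do not describe $\Omega$. Instead we use an invariant that counts uses correctly. Given a finite multiset of symbols that contains all members of some block, we may replace one copy of each member by the parents of the block. This process terminates, because parents have smaller rank. Steps on different blocks commute, because different blocks are disjoint. The final multiset is therefore unique, and we call it the \emph{content}. A reduction changes the multiset of labels of a net by the inverse of such a step. Hence all nets in a class $\omega\in\Omega$ have the same content.

A primitive $y$ is \emph{exposed} in $\omega$ if it occurs exactly once in the content of $\omega$ and lies in the support of no other member of that content. A tuple is \emph{generic} if its members are distinct primitives. A term \emph{avoids} such a tuple if its support contains no member of the tuple.

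\begin{thm}\label{expose}
Let $\by$ be a generic tuple of type $G^\perp$, and let $\omega\in\Omega$. There is a term $s\in T(G)$ avoiding $\by$ with $\omega=[s\mid\by]$ iff every member of $\by$ is exposed in $\omega$. In this case $s$ is unique.
\end{thm}

\begin{proof}
\emph{(Only if.)} The content of $s\mid\by$ consists of $\by$ and the content of the labels of $s$. The members of the latter avoid $\by$.

\emph{(If, and uniqueness.)} Call a symbol \emph{marked} if its support meets $\by$. Either all members of a block are marked or none is, and they are marked iff some parent is.

We first show that no net in $\omega$ has the same marked label twice. It suffices to prove the following: if a multiset contains a marked symbol $g$ twice, then its content contains a marked derived symbol or two copies of a marked primitive. We use induction on the rank of $g$. Primitives are never removed, which settles rank $0$. Let $g$ be derived, and compute the content by treating blocks in order of decreasing rank. If a copy of $g$ survives, we are done. Otherwise the block of $g$ is replaced at least twice before any symbol of smaller rank is removed. At that moment a marked parent occurs twice, and the induction hypothesis applies.

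Now let $N\in\omega$, and suppose that all members of a marked block $\bd(c,\pm,x)$ occur as labels of $N$. Each occurs once. Removing these labels and joining their conclusions by pars writes $N$ uniquely as $M[\bd(c,\pm,x)]$. We may then \emph{unfold} $N$ to $M[c^\pm\{x\}]$, which is again in $\omega$. Unfolding terminates, and unfoldings of different blocks commute, since they concern disjoint sets of conclusions. So repeated unfolding leads to a unique net $E(N)\in\omega$ with no complete marked block.

Unmarked blocks have unmarked parents. Hence computing the content of $E(N)$ never changes the marked symbols. The marked labels of $E(N)$ are therefore the members of $\by$, each used once. It follows that $E(N)=s_N\mid\by$ for a unique term $s_N$ avoiding $\by$. Let $\rho(N)$ be the normal form of $s_N$. Then $\rho(N)$ avoids $\by$ and $\omega=[\rho(N)\mid\by]$, which proves existence.

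We claim that $\rho$ is constant on $\omega$. Consider a reduction from $N=M[c^\pm\{x\}]$ to $N'=M[\bd(c,\pm,x)]$. If the block is marked, then $N'$ unfolds to $N$, so $E(N)=E(N')$. If it is unmarked, then all marked labels of both nets lie in $M$, and all unfoldings take place in $M$. Thus $E(N)=M'[c^\pm\{x\}]$ and $E(N')=M'[\bd(c,\pm,x)]$ for the same $M'$. So $s_N$ reduces to $s_{N'}$, and they have the same normal form. This proves the claim. Finally, $\rho(s\mid\by)=s$ for every normal $s$ avoiding $\by$, which gives uniqueness.
\end{proof}

\begin{cor}\label{abstract}
Let $\bx$ and $\by$ be disjoint generic tuples of types $F^\perp$ and $G^\perp$.
\begin{enumerate}[\rm(1)]
\item A term $h\in T(F\parr G)$ that avoids $\by$ is determined by $h^-(\by)$.
\item Suppose that $s\in T(G)$ avoids $\by$, that $b\in T(F)$ avoids $\bx$, and that $[s\mid\by]=[b\mid\bx]$. Then some $h\in T(F\parr G)$ avoids both tuples and satisfies $h^+(\bx)=s$ and $h^-(\by)=b$.
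\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $h$ and $k$ avoid $\by$, with $h^-(\by)=k^-(\by)$. Choose a generic tuple $\bx'$ of type $F^\perp$, disjoint from $\by$, that both terms avoid. By \eqref{adj} we have $[h\mid(\bx',\by)]=[k\mid(\bx',\by)]$, so $h=k$ by Theorem~\ref{expose}.

(2) All members of $\bx$ and of $\by$ are exposed in the given class. So the class equals $[h\mid(\bx,\by)]$ for some $h$ avoiding both tuples. Then $h^+(\bx)$ avoids $\by$ and $[h^+(\bx)\mid\by]=[s\mid\by]$, whence $h^+(\bx)=s$. In the same way $h^-(\by)=b$.
\end{proof}

\section{Free Chu spaces}\label{free}

To obtain Chu spaces over $\Sigma$, we compose the pairing of Section~\ref{nets} with a \emph{colouring} $\chi:\Omega\to\Sigma$. A careless choice identifies rows or creates new morphisms. We show that both effects can be prevented.

\begin{defn}\label{rigiddef}
A colouring $\chi$ is \emph{rigid} if the following hold for all formulas $F$ and $G$.
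\begin{enumerate}[(a)]
\item If $b,b'\in T(F)$ are distinct, then $\chi[b\mid x]\neq\chi[b'\mid x]$ for some $x\in T(F^\perp)$.
\item If $f:T(F^\perp)\to T(G)$ and $g:T(G^\perp)\to T(F)$ satisfy $\chi[f(x)\mid y]=\chi[g(y)\mid x]$ for all $x,y$, then $(f,g)=(h^+,h^-)$ for some $h\in T(F\parr G)$.
\end{enumerate}
In this case the assignment $\B$ with $\B(L)=T(L)$ and $\pair bx=\chi[b\mid x]$ at literals is called \emph{free}.
\end{defn}

By \eqref{adj}, every term $h$ gives a pair as in (b), and by (a) distinct terms give distinct pairs. Together with Proposition~\ref{normal}(3), this yields by induction on $F$ an identification
\[
\B(F)=T(F),\qquad \pair bx=\chi[b\mid x],
\]
which respects pairs and the operations $h^\pm(x)$. By (a), every formula denotes a biextensional space under $\B$.

\begin{thm}\label{rigid}
Let $\mu$ be an infinite cardinal and $\kappa=2^\mu$. Suppose that $|I|=\kappa$, and that $I'\subseteq I$ contains $\kappa$ primitives of each prime type. Let $\Omega_0\subseteq\Omega$ be a set of classes in which no net has a label from $I'$. Then every map $\Omega_0\to\Sigma$ extends to a rigid colouring.
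\end{thm}

\begin{proof}
For each formula $F$ choose a set $X_F$ of $\mu$ pairwise disjoint generic tuples of type $F^\perp$ with members in $I'$. Let $Z$ be the set of all members of these tuples, so $|Z|=\mu$. Call two functions on $X_F$ \emph{far apart} if they differ at $\mu$ arguments. Call $f:X_F\to T(G)$ \emph{wild} if it is far from the restriction of $h^+$ for every $h\in T(F\parr G)$. A generic tuple $\by$ of type $G^\perp$ is \emph{fresh} for $f$ if its members lie in $I'\setminus Z$ and all values of $f$ avoid it.

We consider two kinds of functions $X_F\to\Omega$, which we call \emph{lines}:
\[
\ell_b(\bx)=[b\mid\bx]\quad(b\in T(F)),\qquad
\ell_{f,\by}(\bx)=[f(\bx)\mid\by]\quad(f\text{ wild, }\by\text{ fresh for }f).
\]
No line takes a value in $\Omega_0$.

\smallskip
\emph{Step 1: lines are far apart.} The line $\ell_b$ is finite-to-one, since the finite support of $\ell_b(\bx)$ contains $\bx$. If $b\ne b'$, then by Theorem~\ref{expose} the lines $\ell_b$ and $\ell_{b'}$ differ at every $\bx$ that both terms avoid. So they are far apart.

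Next, $\ell_{f,\by}$ is far from every $\ell_b$. Suppose that the two agree at some $\bx$ that $b$ avoids. By Corollary~\ref{abstract}(2), $f(\bx)=h^+(\bx)$ for a term $h$ that avoids $\by$ and has $h^-(\by)=b$. By Corollary~\ref{abstract}(1), this $h$ does not depend on $\bx$. The term $b$ avoids all but finitely many $\bx$. So if the lines differed at fewer than $\mu$ arguments, the same would hold for $f$ and $h^+$, and $f$ would not be wild.

\smallskip
\emph{Step 2: the colouring.} We extend the given map so that:
\begin{enumerate}
\item[(A)] $\chi\circ\ell_b$ and $\chi\circ\ell_{b'}$ are far apart for all distinct $b,b'\in T(F)$;
\item[(B)] for every wild $f:X_F\to T(G)$ there is a fresh $\by$ such that $\chi\circ\ell_{f,\by}\ne\chi\circ\ell_b$ for all $b\in T(F)$.
\end{enumerate}
There are $\kappa$ terms, and $\kappa^\mu=\kappa$. We can therefore list all functions $X_F\to T(G)$, for all $F$ and $G$, as $(f_\alpha)_{\alpha<\kappa}$. List the finite subsets of $I$ as $(W_\alpha)_{\alpha<\kappa}$.

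At stage $\alpha$ we choose a set $Z_\alpha\subseteq I$ of size $\mu$. First pick a tuple $\by_\alpha$ that is fresh for $f_\alpha$ and disjoint from all earlier $Z_\beta$. This is possible because fewer than $\kappa$ primitives are excluded. Let $Z_\alpha$ consist of $Z$, $W_\alpha$, the members of $\by_\alpha$ and the supports of all values of $f_\alpha$. A term or class is \emph{new} at stage $\alpha$ if its support is contained in $Z_\alpha$ but in no earlier $Z_\beta$. Each term and each class is new at exactly one stage, and at most $\mu$ terms are new at any stage.

The \emph{current lines} are the $\ell_b$ with $b$ new, together with $\ell_{f_\alpha,\by_\alpha}$ if $f_\alpha$ is wild. All their values are new. For $\ell_b$ this holds because every $Z_\beta$ contains $Z$, and for the last line it holds by the choice of $\by_\alpha$. The \emph{old words} are the constant functions $0$ on the sets $X_F$ and the functions $\chi\circ\ell$ for the lines $\ell$ of earlier stages. There are fewer than $\kappa$ old words.

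For each $z:\mu\to\{0,1\}$ we define a candidate colouring $\chi_z$ of the new classes outside $\Omega_0$. If $\ell_{f_\alpha,\by_\alpha}$ is a current line with fewer than $\mu$ values, we begin by colouring all its values $0$. Then, in a recursion of length $\mu$, we perform each of the following tasks $\mu$ times. There are at most $\mu$ tasks.
\begin{itemize}
\item For a new term $b$ and a current line $\ell\ne\ell_b$ with the same domain: choose $\bx$ such that $\ell_b(\bx)$ is uncoloured and differs from $\ell(\bx)$. Colour $\ell(\bx)$ with $0$ if it is uncoloured. Then give $\ell_b(\bx)$ the colour in $\{0,1\}$ that $\ell(\bx)$ does not have.
\item For a current line $\ell$ with $\mu$ values and an ordinal $\xi<\mu$: choose an uncoloured value of $\ell$ and colour it $z(\xi)$.
\end{itemize}
Before each step, fewer than $\mu$ classes have been coloured at this stage. So the choices are possible by Step~1. They depend only on which classes are already coloured, and we make the same choices for all $z$. At the end we colour the remaining new classes outside $\Omega_0$ with $0$.

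The first task makes $\chi_z\circ\ell$ and $\chi_z\circ\ell'$ far apart for any two distinct current lines with the same domain. The second makes $\chi_z\circ\ell$ and $\chi_{z'}\circ\ell$ far apart whenever $z\ne z'$ and $\ell$ has $\mu$ values. So for such a line $\ell$ and an old word $w$ with the same domain, $\chi_z\circ\ell$ is far from $w$ for all $z$ with at most one exception. There are fewer than $\kappa$ pairs $(\ell,w)$ and there are $\kappa$ functions $z$. We choose a $z$ that is an exception for no pair, and let $\chi$ agree with $\chi_z$. This completes stage $\alpha$.

Property (A) follows from the first task if $b$ and $b'$ are new at the same stage, and from the choice of $z$ at the later stage otherwise. The same argument gives (B) for $f=f_\alpha$ and $\by=\by_\alpha$, provided that $\ell_{f,\by}$ has $\mu$ values. If it has fewer, then $\chi\circ\ell_{f,\by}$ is constantly $0$. This is an old word at every stage, so it differs from every $\chi\circ\ell_b$.

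\smallskip
\emph{Step 3: rigidity.} Condition (a) follows from (A). Let $f,g$ be as in condition (b). For every tuple $\by$ of type $G^\perp$, the function $\bx\mapsto\chi[f(\bx)\mid\by]$ on $X_F$ equals $\chi\circ\ell_{g(\by)}$. By (B), the restriction of $f$ to $X_F$ is not wild. So there is a term $h$ with $f(\bx)=h^+(\bx)$ for all $\bx\in X_F$ outside a set of size less than $\mu$. For these $\bx$ and every $y\in T(G^\perp)$,
\[
\chi[g(y)\mid\bx]=\chi[h^+(\bx)\mid y]=\chi[h^-(y)\mid\bx].
\]
By (A), $g(y)=h^-(y)$. It follows that $\chi[f(x)\mid y]=\chi[h^+(x)\mid y]$ for all $x$ and $y$, and (a) gives $f=h^+$.
\end{proof}

\section{Free covers}\label{covers}

Throughout this section $\A$ is an arbitrary assignment. We give each of its points a name and relate a term to the point that it denotes. Some of the sets $\A(F)$ may be empty, and then a term can denote a point although it contains symbols that denote nothing. To handle this uniformly, we evaluate terms in a hierarchy of partial elements.

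For a literal $L$, let $D(L)$ be the discretely ordered set $\A(L)$ with a least element adjoined. Let $D(F\otimes G)=D(F)\times D(G)$. Let $D(F\parr G)$ consist of all pairs of monotone maps $d^+:D(F^\perp)\to D(G)$ and $d^-:D(G^\perp)\to D(F)$, ordered pointwise. Every $D(F)$ has a least element $\bot$.

We associate with each $a\in\A(F)$ an element $\hat a\in D(F)$. At literals $\hat a=a$, and at tensors the map acts componentwise. At pars we put
\[
\hat k^{\pm}(e)=\begin{cases}\widehat{k^\pm(a)}&\text{if }e\ge\hat a\text{ for some }a,\\ \bot&\text{otherwise.}\end{cases}
\]
This is well defined and monotone by part (1) of the next lemma, which is proved along with the definition.

\begin{lem}\label{hat}
\leavevmode
\begin{enumerate}[\rm(1)]
\item If $\hat a$ and $\hat b$ have a common upper bound, then $a=b$.
\item At a par, $d\ge\hat k$ iff $d^\pm(\hat a)\ge\widehat{k^\pm(a)}$ for both signs and all $a$. The relations $\{(d,a):d\ge\hat a\}$ form a lifted family.
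\item If $a\in\A(F)$ and $\A(F^\perp)\ne\emptyset$, then $\hat a\ne\bot$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use induction on the size of the formula. Literals and tensors are immediate. At a par, evaluate a common upper bound of $\hat k$ and $\hat l$ at each $\hat a$ to obtain $k^\pm(a)=l^\pm(a)$.

(2) By definition, $d\ge\hat k$ holds iff $e\ge\hat a$ always implies $d^\pm(e)\ge\widehat{k^\pm(a)}$. This is the lifting condition at pars. By monotonicity it suffices to test it at $e=\hat a$. The condition at tensors is clear.

(3) We show by induction that $\hat a\neq\bot$ and $\hat x\ne\bot$ whenever $a\in\A(F)$ and $x\in\A(F^\perp)$. This is clear at literals. For $k\in\A(F\parr G)$ and $(x,y)\in\A(F^\perp\otimes G^\perp)$, apply the hypothesis to $k^+(x)$ and $y$. It gives $\hat k^+(\hat x)\ne\bot$ and $\hat y\neq\bot$.
\end{proof}

Fix, independently of $\A$, a countable set $J$ with infinitely many primitives of each prime type. Call a free assignment \emph{standard} if its primitives include $J$ and its colouring is $0$ on all classes with support in $J$. This common part will let us compare different free assignments.

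\begin{const}\label{eval}
Choose an infinite $\mu$ with $|\A(F)|\le 2^\mu$ for all $F$. Let $I$ be the disjoint union of $J$, a set $I'$ with $2^\mu$ primitives of each prime type, and a set containing a \emph{name} $\name a$ of type $C$ for each prime $C$ and each $a\in\A(C)$. For arbitrary $F$ and $a\in\A(F)$, let $\name a$ be the tuple of the names of the components of $a$.

We define $v(t)\in D(F)$ for all symbols and terms $t$ of type $F$, by recursion on rank. For a name, $v(\name a)=\hat a$. For every other primitive, $v(c)=\bot$. For a term, $v(t)$ is the output in $D$ at its port, where a conclusion labelled $c$ receives the input $v(c)$. The members of a block $\bd(c,\pm,x)$ receive the components of $v(c)^\pm(v(x))$. Finally, for $t\in T(F)$ and $a\in\A(F)$, put
\[
t\;R_F\;a\iff v(t)\ge\hat a .
\]
\end{const}

By (N3), $v$ is invariant under reduction of terms, preserves pairs, and satisfies $v(h^\pm(x))=v(h)^\pm(v(x))$. By induction on rank, $v$ sends each symbol to $\bot$ or to an element of the form $\hat a$, and it sends each symbol with support in $J$ to $\bot$.

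\begin{lem}\label{lifted}
The family $R$ is lifted, and each $R_F$ is a partial function from $T(F)$ onto $\A(F)$. It sends each net $\pi$ of $F$ to $\sem\pi_\A$.
\end{lem}

\begin{proof}
The relation $R_F$ is a partial function by Lemma~\ref{hat}(1), and it is onto since $v(\name a)=\hat a$. The condition at tensors is clear. If $h\,R\,k$ and $x\,R\,a$, then $h^\pm(x)\,R\,k^\pm(a)$ by Lemma~\ref{hat}(2). Conversely, suppose that $h$ and $k$ send related arguments to related results. Taking $x=\name a$ gives $v(h)^\pm(\hat a)\ge\widehat{k^\pm(a)}$ for all $a$, so $h\,R\,k$ by the same lemma. The last statement is (N4) for the family of Lemma~\ref{hat}(2).
\end{proof}

It remains to choose the colouring so that $R$ preserves the pairing. Call a labelled net \emph{evaluable} if each of its labels $c$ has $v(c)=\hat a$ for some, necessarily unique, $a$. With these elements as inputs, an evaluable closed net has a value in $\Sigma$. An evaluable term $t$ has an output $b$ in $\A$, and $v(t)\ge\hat b$ by (N4).

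Each conclusion of an evaluable closed net has both an input and an output in $\A$. So Lemma~\ref{hat}(3) gives
\begin{equation}\label{strict}
v(c)\ne\bot\quad\text{for every label $c$ of an evaluable closed net.}
\end{equation}

\begin{lem}\label{invariant}
Let $N\to N'$ be a reduction of closed nets. Then $N$ is evaluable iff $N'$ is, and in this case they have the same value.
\end{lem}

\begin{proof}
By symmetry we may assume that $N=M[c^+\{x\}]$ and $N'=M[\bd]$, where $c$ has type $F\parr G$, $\bd=\bd(c,+,x)$, and $M$ is a term of type $G^\perp$.

\emph{(Only if.)} Let $v(c)=\hat k$, and let $a$ and $b$ be the outputs of $x$ and $M$ in $\A$. Since $v(x)\ge\hat a$, we have $v(\bd)=\widehat{k^+(a)}$. So $N'$ is evaluable, and both nets have the value $\pair{k^+(a)}b$.

\emph{(If.)} We first observe that if $s\in T(H)$ and $t\in T(H^\perp)$ lie in the domain of $R$, then $s\mid t$ reduces, in zero or more steps, to an evaluable net. If $H$ is a literal, then $s$ and $t$ are symbols and $s\mid t$ is itself evaluable. Otherwise the net has the form $h\mid(u,w)$. It reduces to $h^+(u)\mid w$, and by Lemma~\ref{lifted} these two terms are again in the domain of $R$. The observation follows by induction on $H$.

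Now we use induction on the number of leaves of $N$. Let $N'$ be evaluable. Then $M$ is evaluable; let $b\in\A(G^\perp)$ be its output. By \eqref{strict}, $v(c)^+(v(x))=v(\bd)\ne\bot$. Hence $v(c)=\hat k$ for some $k$, and $x$ lies in the domain of $R$. We still have to show that the term $x$ is evaluable.

Since $k^-(b)\in\A(F)$, we can form the closed net $N_0=x\mid\name{k^-(b)}$. It has as many leaves as $x$, and so fewer than $N$. By the observation it reduces to an evaluable net. The induction hypothesis applies to each step of this reduction, so $N_0$ is evaluable. All labels of $x$ are labels of $N_0$. Hence $x$ is evaluable, and so is $N$.
\end{proof}

\begin{thm}\label{cover}
For every assignment $\A$ there are a standard free assignment $\B$ and a Chu relation $R$ between $\B$ and $\A$ such that, for every formula $F$, the relation $R_F$ is a partial function from $\B(F)$ onto $\A(F)$ that sends each net $\pi$ of $F$ to $\sem\pi_\A$.
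\end{thm}

\begin{proof}
Use Construction~\ref{eval}. Colour each class of evaluable nets by its value, which is possible by Lemma~\ref{invariant}. Colour each class with support in $J$ by $0$. By \eqref{strict}, no class is of both kinds, and no net in a class of either kind has a label from $I'$. Theorem~\ref{rigid} extends this partial colouring to a rigid one. Let $\B$ be the resulting standard free assignment.

In view of Lemma~\ref{lifted}, only the pairing at literals remains to be checked. Let $c\,R_L\,a$ and $d\,R_{L^\perp}\,x$. Then $c\mid d$ is a single evaluable link with inputs $a$ and $x$. Hence $\pair cd=\chi[c\mid d]=\pair ax$.
\end{proof}

\section{Full completeness}\label{fc}

Over a free assignment every point is a labelled net. The following relations show that a uniform point can carry no labels.

\begin{lem}\label{diagonal}
Let $\B$ and $\B'$ be standard free assignments, and let $U\subseteq J$ contain infinitely many primitives of each prime type. Then
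\[
S^U_F=\{(t,t): t\text{ is a normal term of type $F$ with support in }U\}
\]
defines a Chu relation between $\B$ and $\B'$.
\end{lem}

\begin{proof}
The terms with support in $U$, and the operations on them, are the same for both assignments. Both pairings are $0$ on these terms. The support of $(s,t)$ or of $h^\pm(x)$ is the union of the supports of the two terms involved. This gives the lifting condition at tensors, and one direction of the condition at pars.

For the other direction, let $h\in\B(F\parr G)$ and $h'\in\B'(F\parr G)$ send related arguments to related results. For every generic tuple $\by$ of type $G^\perp$ from $U$, the terms $h^-(\by)$ and $h'^-(\by)$ are equal and have support in $U$. So $h$ and $h'$ have support in $U$, and both belong to $\B(F\parr G)$. Choose $\by$ so that both avoid it. Then $h=h'$ by Corollary~\ref{abstract}(1).
\end{proof}

\begin{thm}[Full completeness]\label{main}
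Let $\Sigma$ have at least two letters, let $\mathbf K$ be $\mathbf C$, $\mathbf E$ or $\mathbf B$, and let $F$ be a formula of unit-free MLL. For every logical element $\eta$ of $F$ over $\mathbf K$ there is a unique net $\pi$ of $F$ such that
\[
\eta_\A=\sem\pi_\A
\]
for all assignments $\A$ of spaces from $\mathbf K$.
\end{thm}

\begin{proof}
Free assignments are biextensional, so $\eta$ is defined on them. Let $\B$ and $\B'$ be standard free assignments. The term $\eta_\B$ has finite support; let $U$ consist of the members of $J$ outside this support. By Lemma~\ref{diagonal} we have $\eta_\B\,S^U_F\,\eta_{\B'}$. So $\eta_\B=\eta_{\B'}$, and the support of this term is contained in $U$ and hence empty. Thus there is one net $\pi$ of $F$ with $\eta_\B=\pi$ for every standard free $\B$.

Given $\A$, take $\B$ and $R$ from Theorem~\ref{cover}. Logicality gives $\pi\,R_F\,\eta_\A$. Since $R_F$ is a partial function that sends $\pi$ to $\sem\pi_\A$, we obtain $\eta_\A=\sem\pi_\A$. Uniqueness is Proposition~\ref{faithful}.
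\end{proof}

\begin{cor}\label{finite}
Let $F$ have $2m$ leaves, and let $\eta,\theta$ be logical elements of $F$. If their points have equal rows at the assignment $(\mathsf F_m,\dots,\mathsf F_m)$, then $\eta=\theta$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{main} with Proposition~\ref{faithful}.
\end{proof}

\noindent\textbf{Remark.} Open Problem~10.10 of~\cite{dhpp26} asks whether two logical elements over $\Sigma=\{0,1\}$ with the same coherence-space observation have equal rows at every assignment. By Theorem~\ref{main} both are denotations of nets. Distinct nets have distinct coherence-space observations~\cite[Theorem~11.1]{dhpp26}. So the two logical elements are in fact equal.

\medskip
The proof also shows that one model and two relations suffice to single out the proofs of all formulas.

\begin{cor}
There are an assignment $\B$ of biextensional spaces of size continuum and two Chu relations $S,S'$ between $\B$ and itself with the following property. For every formula $F$, the map $\pi\mapsto\sem\pi_\B$ is a bijection from the nets of $F$ onto the points $t\in\B(F)$ with $t\,S_F\,t$ and $t\,S'_F\,t$.
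\end{cor}

\begin{proof}
Theorem~\ref{rigid} with $\mu=\aleph_0$ and $I=J\cup I'$ gives a standard free $\B$ of this size. Split $J$ into two sets $U,U'$ as in Lemma~\ref{diagonal}, and put $S=S^U$ and $S'=S^{U'}$. The points in question are the terms with empty support, that is, the nets of $F$. The proof of Theorem~\ref{main}, applied to $\eta=\sem\pi$, shows that $\sem\pi_\B$ is the term $\pi$.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{main} identifies the logical transformations between multiplicative operations on Chu spaces with the proof nets. In particular they depend neither on the alphabet nor on the choice among $\mathbf C$, $\mathbf E$ and $\mathbf B$. This contrasts with monics, colimits and finite objects, which Droste and Zhang found to differ among the three categories~\cite{dz}.

The units cannot be added to the theorem. The unit of $\parr$ has the letters of $\Sigma$ as its points, so it has one logical element for each letter, yet it has no proof. We have not treated additives or exponentials.

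One question about finite approximation remains. By Corollary~\ref{finite}, finite spaces distinguish logical elements. But the free covers are uncountable even when the given spaces are finite. We do not know whether a family that is defined only on finite Chu spaces, and preserves the Chu relations between them, must be the denotation of a proof net.

\end{document}
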